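\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Pp}{\mathcal{P}_p}
\newcommand{\mcv}{\preceq_{\mathrm{mcv}}}
\newcommand{\cv}{\preceq_{\mathrm{cv}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{\|#1\|_{\mathrm{tr}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Monotone convex order for McKean--Vlasov processes in any dimension: necessary and sufficient conditions}
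\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare two $\RR^d$-valued McKean--Vlasov processes
\[
dX_t=b(t,X_t,\mu_t)dt+\sigma(t,X_t,\mu_t)dB_t,\qquad dY_t=\beta(t,Y_t,\nu_t)dt+\theta(t,Y_t,\nu_t)dB_t
\]
for the monotone convex order on the path space. Liu and Pag\`es gave sufficient conditions for $d=1$ and Lipschitz coefficients. For every $d$, and for continuous coefficients with linear growth, we give a condition which is necessary and sufficient for the order between the pasts of the processes to extend to their whole paths. For a single equation, it says that each $b_i$ and each directional volatility $|\sigma^*u|$ is convex in $x$, non-decreasing in $\mu$, and non-decreasing in the coordinates $x_j$ with $j\ne i$, respectively $u_j=0$. In that case it is already forced by the comparison of solutions with ordered initial values. In particular, the convexity and monotonicity assumptions of Liu and Pag\`es are necessary. The same proofs characterize the regular convex order. They rely on a coupling of two Euler schemes and on localized test functionals.
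\end{abstract}

\section{Introduction}

Fix integers $d,q\ge1$, a horizon $T>0$, an exponent $p\in[1,\infty)$ and a set $J\subset\{1,\dots,d\}$. For $x,y\in\RR^d$ we write
\[
x\preceq y\quad\text{if}\quad x_i\le y_i\ \text{ for } i\in J\quad\text{and}\quad x_i=y_i\ \text{ for } i\notin J .
\]
The space $\CC_s=\CC([0,s],\RR^d)$ carries the supremum norm $\|\cdot\|_{\sup}$ and the pointwise order $\preceq$, and $\CC_0=\RR^d$. The term \emph{non-decreasing} refers to these orders. For integrable $\CC_s$-valued random variables, or for their laws, we write $U\mcv V$ if
\begin{equation}\label{def}
\EE F(U)\le \EE F(V)
\end{equation}
for every Lipschitz, convex, non-decreasing $F:\CC_s\to\RR$. By inf-convolution and monotone convergence, \eqref{def} then holds for every lower semicontinuous (l.s.c.), convex, non-decreasing $F:\CC_s\to(-\infty,+\infty]$.

The main case is $J=\{1,\dots,d\}$, the \emph{monotone convex order}. The case $J=\emptyset$ is the regular convex order, denoted by $\cv$. By Jensen's inequality, $U\preceq\EE[V|U]$ implies $U\mcv V$. In finite dimension, Strassen's theorem gives the converse for a suitable coupling. We shall use the following consequence, proved in Appendix A. Here $\WW_p$ is the Wasserstein distance, and $\Pp$ is the set of laws on $\RR^d$ with a finite $p$-th moment.

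\begin{lem}\label{approx}
Let $\xi\mcv\eta$ be $\CC_s$-valued and in $L^p$. There are finitely valued pairs $(\xi^M,\eta^M)$, $M\ge1$, such that $\xi^M\preceq\EE[\eta^M|\xi^M]$ and the laws of $\xi^M$, $\eta^M$ converge for $\WW_p$ to those of $\xi$, $\eta$.
\end{lem}

The comparison of diffusions for the monotone convex order starts with Hajek \cite{Hajek}. Sufficient conditions for the marginals of multidimensional diffusions were given in \cite{BR,Sootla}. Pag\`es \cite{Pages} treated convex functionals of the path by propagating convexity along Euler schemes. Liu and Pag\`es carried this method over to McKean--Vlasov equations, for the convex order with an affine drift \cite{LP1} and for the monotone convex order in dimension one \cite{LP2}. Their results have been extended to a common noise \cite{BLL}, where the monotone order is again one-dimensional, and, for the convex order, to graphon systems \cite{CDX}. All these conditions are sufficient ones.

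In the converse direction, Jourdain and Pag\`es \cite{JP1} showed that an autonomous scalar diffusion with affine drift can preserve the functional convex order only if $|\sigma|$ is convex. Motivated by the multidimensional problem, they gave in \cite{JP2} a necessary condition and a sufficient condition for a Gaussian law to be dominated by a Gaussian mixture. Gu\'eant \cite{Gueant} proved that the necessary one is sufficient for mixtures of two centred Gaussian laws. For the stronger, pathwise order, necessary and sufficient conditions are due to Huang, Liu and Wang \cite{HLW}.

This paper gives necessary and sufficient conditions for the functional monotone convex order, in every dimension. Consider the equations
\begin{align}
dX_t&=b(t,X_t,\mu_t)\,dt+\sigma(t,X_t,\mu_t)\,dB_t,\qquad \mu_t=\PP\circ X_t^{-1},\label{eqX}\\
dY_t&=\beta(t,Y_t,\nu_t)\,dt+\theta(t,Y_t,\nu_t)\,dB_t,\qquad\ \, \nu_t=\PP\circ Y_t^{-1},\label{eqY}
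\end{align}
where $B$ is a $q$-dimensional Brownian motion, $b,\beta$ are $\RR^d$-valued, and $\sigma,\theta$ are $d\times q$ matrices. For a matrix $A$, we denote its transpose by $A^*$, its operator norm by $|A|$, and its trace norm by $\tn{A}=\tr\sqrt{AA^*}$. The following assumption is in force throughout.

\medskip\noindent\textbf{Assumption (I).} The functions $b,\beta,\sigma,\theta$ are continuous on $[0,T]\times\RR^d\times\Pp$, and for some constant $L>0$,
\[
(|b|+|\beta|+|\sigma|+|\theta|)(t,x,\mu)\le L\big(1+|x|+\WW_p(\mu,\delta_0)\big).
\]

A \emph{solution from time $s$} is a continuous adapted process $(X_t)_{t\in[0,T]}$ with $\EE\|X\|_{\sup}^p<\infty$ which is a weak solution of the equation on $[s,T]$. Its \emph{past} is its restriction to $[0,s]$.

\begin{defn}
The pair \eqref{eqX}--\eqref{eqY} \emph{propagates the order} if, for every $s\in[0,T)$ and all $\CC_s$-valued $\xi\mcv\eta$ in $L^p$, there are solutions $X,Y$ from time $s$, with pasts distributed as $\xi,\eta$, such that $X\mcv Y$ in $\CC_T$. It propagates the order \emph{from initial values} if this holds whenever the paths $\xi,\eta$ are constant in time. For a single equation, these terms refer to the case $(\beta,\theta)=(b,\sigma)$.
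\end{defn}

\noindent\textbf{Condition (C).} Let $t\in[0,T]$, let $\mu\mcv\nu$ in $\Pp$, let $V$ be a finitely valued random vector, and let $x\preceq\EE V$. Put $I=\{i:x_i=\EE V_i\}$. Then:
\begin{enumerate}[(1)]
\item $b_i(t,x,\mu)\le\EE\beta_i(t,V,\nu)$ for $i\in I$, with equality if $i\notin J$;
\item $\tn{N\sigma(t,x,\mu)}\le\EE\tn{N\theta(t,V,\nu)}$ for every matrix $N$ with $d$ columns whose columns outside $I$ vanish.
\end{enumerate}

Our main result is the following.

\begin{thm}\label{main}
Under Assumption (I), the following are equivalent.
\begin{enumerate}[$(i)$]
\item Condition (C) holds.
\item The pair \eqref{eqX}--\eqref{eqY} propagates the order.
\item For every $s\in[0,T)$ and all $\CC_s$-valued $\xi\mcv\eta$ in $L^p$, there are solutions $X,Y$ from time $s$, with pasts distributed as $\xi,\eta$, whose laws admit a coupling such that $X\preceq\EE[Y|X]$.
\end{enumerate}
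\end{thm}

\begin{cor}\label{cor}
Assume (I), (C) and uniqueness in law for both equations. Let $X,Y$ be the solutions on $[0,T]$ starting from $X_0\mcv Y_0$ in $L^p$.
\begin{enumerate}[$(a)$]
\item $\EE F(X)\le\EE F(Y)$ for every l.s.c., convex, non-decreasing $F:\CC_T\to(-\infty,+\infty]$.
\item Let $G:\CC_T\times\CC([0,T],\Pp)\to(-\infty,+\infty]$ be l.s.c., convex and non-decreasing in its first argument, and non-decreasing in the second for the pointwise order $\mcv$. Then
\[
\EE G\big(X,(\mu_t)_{t\in[0,T]}\big)\le\EE G\big(Y,(\nu_t)_{t\in[0,T]}\big).
\]
\end{enumerate}
\end{cor}

For a single equation, (C) takes an explicit form.

\medskip\noindent\textbf{Condition (S).} Let $t\in[0,T]$, and let $(\Gamma,I)$ be any of the pairs
\[
\big(b_i,\{i\}\big)\ \ (1\le i\le d),\qquad \big(-b_i,\{i\}\big)\ \ (i\notin J),\qquad \big(|\sigma^*u|,\{i:u_i\ne0\}\big)\ \ (u\in\RR^d).
\]
Then $\Gamma(t,x,\mu)$ is convex in $x$, non-decreasing in $\mu$ for $\mcv$, and non-decreasing in $x_j$ for every $j\in J\setminus I$.

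\begin{thm}\label{second}
Let Assumption (I) hold. In each of the following cases, propagation of the order and propagation of the order from initial values are equivalent.
\begin{enumerate}[$(a)$]
\item For a single equation, they hold if and only if Condition (S) holds.
\item If one of the two equations satisfies (S), they hold for the pair if and only if $b\preceq\beta$ and $\theta\theta^*-\sigma\sigma^*$ is positive semi-definite at every $(t,x,\mu)$.
\item If the coefficients do not depend on the measure, they hold if and only if (C) holds.
\end{enumerate}
\end{thm}

For $d=q=1$ and $J=\{1\}$, Condition (S) is Assumption (II)-(1),(2) of \cite{LP2}, and the inequalities in $(b)$ are Assumption (II)-(3) there. So Corollary \ref{cor} and Theorem \ref{second} contain the main theorem of \cite{LP2} and its symmetric version, and show that their structural assumptions are necessary in the above sense. They also allow $p=1$, need no growth condition on $F$ or $G$, and need no continuity of $G$ in the marginals. Lipschitz continuity of the coefficients is replaced by continuity and uniqueness in law.

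One may ask whether initial values alone force (C) for every pair of equations. They do not, as we show in Appendix B.

\begin{prop}\label{counter}
There is a pair of scalar equations with bounded Lipschitz coefficients which propagates the monotone convex order from initial values but does not satisfy (C).
\end{prop}

Outside the cases of Theorem \ref{second}, we have no characterization of this weaker property.

\begin{rem}
Theorem \ref{main} requires no uniqueness, but Corollary \ref{cor} does. The scalar equation $dX_t=((\EE X_t)^+)^{1/2}dt$ satisfies (I) and (S) with $J=\{1\}$, and has the two solutions $t^2/4$ and $0$ starting from $0$.
\end{rem}

The paper is organized as follows. Section \ref{secEuler} shows that a suitable coupling of two Euler schemes preserves the order exactly. Section \ref{secLimit} passes to the limit and proves that (C) is sufficient. Section \ref{secNec} proves that it is necessary, and proves Theorem \ref{second}.

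\subsection{Application: convex bounding and partitioning}

\emph{Dimension one.} For $d=q=1$ and $J=\{1\}$, Condition (C) reads
\[
b(t,\cdot,\mu)\le\operatorname{conv}\beta(t,\cdot,\nu),\qquad|\sigma(t,\cdot,\mu)|\le\operatorname{conv}|\theta(t,\cdot,\nu)|\qquad\text{whenever }\mu\mcv\nu,
\]
where $\operatorname{conv}$ denotes the convex envelope in space. Thus the separation of the coefficients by convex functions, used in \cite{Pages,LP2} as a sufficient condition, is also necessary.

\emph{Independent noises.} Let $J=\{1,\dots,d\}$ and $\sigma=\operatorname{diag}(s_1,\dots,s_d)$, so that $|\sigma^*u|^2=\sum_iu_i^2s_i^2$. Then (S) holds if and only if each $b_i$ and each $|s_i|$ is convex in $x$, and non-decreasing in $\mu$ and in the $x_j$, $j\neq i$. The volatility of one coordinate may therefore depend on the others, which the pathwise order forbids. By Theorem \ref{second}$(b)$, such systems provide upper and lower bounds for any system whose coefficients lie between theirs.

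\emph{Stochastic volatility.} Let $J=\{2\}$, $a\in\RR$, $\kappa,\gamma>0$, $\rho\in[-1,1]$, and
\begin{align*}
dX^1_t&=a(\EE X^1_t-X^1_t)\,dt+(X^2_t)^+dB^1_t,\\
dX^2_t&=\kappa(m-X^2_t)\,dt+\gamma(X^2_t)^+\big(\rho\,dB^1_t+\sqrt{1-\rho^2}\,dB^2_t\big).
\end{align*}
Here $|\sigma^*u|$ is a non-negative multiple of $x_2^+$, and (S) holds. For every $\rho$, the expectation of each l.s.c.\ convex functional of $X^1$ is thus non-decreasing in $m$. In contrast, two such equations that differ only by $\gamma<\gamma'$ propagate the order of $(X^1,X^2)$ if and only if $\rho=0$.

\subsection{The coupled Euler scheme}

The proof in \cite{LP2} shows that the transition of one truncated Euler scheme preserves convexity and monotonicity. Under (C), neither equation need have this property. We keep the idea of a scheme with bounded noise, but construct the coupling of Theorem \ref{main}$(iii)$ directly.

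Fix $s<T$ and $M\geq1$, with $h=(T-s)/M\le1$, and set $t_m=s+mh$. Let $(\xi,\eta)$ be a finitely valued pair in $\CC_s$ with $\xi\preceq\EE[\eta|\xi]$. Let $\zeta_m,\zeta'_m$, $1\le m\le M$, be uniform on $\{-1,1\}^q$, independent of each other and of $(\xi,\eta)$. Define the finite $\sigma$-fields
\[
\GG_m=\sigma(\xi,\zeta_1,\dots,\zeta_m)\ \subset\ \FF_m=\sigma(\xi,\eta,\zeta_1,\zeta_1',\dots,\zeta_m,\zeta_m').
\]
The scheme starts from $(\bar X_0,\bar Y_0)=(\xi_s,\eta_s)$ and is given by
\begin{equation}\label{scheme}
\begin{aligned}
\bar X_{m+1}&=\bar X_m+h\,b(t_m,\hat X_m,\bar\mu_m)+\sqrt h\,\sigma(t_m,\hat X_m,\bar\mu_m)\,\zeta_{m+1},\\
\bar Y_{m+1}&=\bar Y_m+h\,\beta(t_m,\bar Y_m,\bar\nu_m)+\sqrt h\,\theta(t_m,\bar Y_m,\bar\nu_m)\,\tilde\zeta_{m+1},\\
\tilde\zeta_{m+1}&=K_m\zeta_{m+1}+(I_q-K_mK_m^*)^{1/2}\zeta'_{m+1}.
\end{aligned}
\end{equation}
Here $\bar\mu_m,\bar\nu_m$ are the laws of $\bar X_m,\bar Y_m$. The point $\hat X_m$ is a small $\GG_m$-measurable perturbation of $\bar X_m$, and $K_m$ is an $\FF_m$-measurable $q\times q$ matrix with $|K_m|\le1$. Both are chosen in the next section. Whatever the choice, $|\tilde\zeta_{m+1}|\le2\sqrt q$, and given $\FF_m$ the vector $\tilde\zeta_{m+1}$ is centred with covariance $I_q$.

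\section{Monotone convex order for the coupled Euler scheme}\label{secEuler}

Set
\[
Z_m=\EE[\bar Y_m|\GG_m],\qquad R_m=1+|\bar X_m|+\EE\big[|\bar Y_m|\,\big|\,\GG_m\big]+\|\bar X_m\|_p+\|\bar Y_m\|_p,\qquad\kappa=2L\sqrt q .
\]

\begin{prop}\label{discrete}
Under (I) and (C), one can choose $\hat X_m$ and $K_m$ so that $\bar X_m\preceq Z_m$ for $0\le m\le M$, and
\begin{equation}\label{hat}
|\hat X_m|\le|\bar X_m|+|Z_m|,\qquad|\hat X_m-\bar X_m|\le\kappa\sqrt{dh}\,R_m\qquad(0\le m<M).
\end{equation}
\end{prop}

The matrices $K_m$ come from the next lemma. Its conclusion is a reformulation of the Gaussian coupling condition of \cite{JP2}, applied to the rows in $I$.

\begin{lem}\label{contraction}
Let $A$ be a $d\times q$ matrix, $\Theta$ a finitely valued random $d\times q$ matrix, and $I\subset\{1,\dots,d\}$. Assume that $\tn{NA}\le\EE\tn{N\Theta}$ for every $N$ whose columns outside $I$ vanish. Then there is a $q\times q$ matrix $K$, a function of $\Theta$, such that $|K|\le1$ and the matrices $A$ and $\EE[\Theta K]$ have the same rows of index $i\in I$.
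\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the coordinates in $I$. The matrices $\Pi\,\EE[\Theta K]$, for $K$ as above, form a compact convex set. The trace norm is dual to the operator norm, so for every $d\times q$ matrix $H$,
\[
\max_K\tr\big(H^*\Pi\,\EE[\Theta K]\big)=\EE\tn{H^*\Pi\Theta}\ge\tn{H^*\Pi A}\ge\tr(H^*\Pi A).
\]
By the separation theorem, $\Pi A$ belongs to this set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{discrete}]
We argue by induction. The inequality $\bar X_0\preceq Z_0$ holds by assumption. Suppose that $\bar X_m$ is $\GG_m$-measurable and $\bar X_m\preceq Z_m$. Jensen's inequality gives $\bar\mu_m\mcv\bar\nu_m$. As in Nagumo's viability theorem, we only need to act on the constraints that are nearly saturated. Put
\[
I_m=\big\{i:Z_m^i-\bar X_m^i\le\kappa\sqrt h\,R_m\big\},\qquad
\hat X_m^i=\begin{cases}Z_m^i&\text{if }i\in I_m,\\ \bar X_m^i&\text{otherwise.}\end{cases}
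\]
Then \eqref{hat} holds, $\hat X_m\preceq Z_m$, and $I_m=\{i:\hat X_m^i=Z_m^i\}$. The set $I_m$ contains every $i\notin J$.

Write $b_m,\sigma_m,\beta_m,\theta_m$ for the coefficients appearing in \eqref{scheme}. On each atom of $\GG_m$, apply (C) with $x=\hat X_m$, the measures $\bar\mu_m\mcv\bar\nu_m$, and $V$ distributed as $\bar Y_m$ conditionally on this atom. We obtain $b^i_m\le\EE[\beta^i_m|\GG_m]$ for $i\in I_m$, with equality if $i\notin J$. Lemma \ref{contraction} provides an $\FF_m$-measurable $K_m$ such that $\sigma_m$ and $\EE[\theta_mK_m|\GG_m]$ have the same rows of index $i\in I_m$.

The vectors $\zeta_{m+1},\zeta'_{m+1}$ are independent of each other and of $\FF_m$, and $\zeta'_{m+1}$ is centred. Hence
\begin{equation}\label{gap}
Z_{m+1}-\bar X_{m+1}=Z_m-\bar X_m+h\big(\EE[\beta_m|\GG_m]-b_m\big)+\sqrt h\,\big(\EE[\theta_mK_m|\GG_m]-\sigma_m\big)\zeta_{m+1}.
\end{equation}
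If $i\in I_m$, the $i$-th coordinate of the last term vanishes. That of the drift term is non-negative, and is zero when $i\notin J$.

If $i\notin I_m$, then $i\in J$ and $Z^i_m-\bar X^i_m>\kappa\sqrt hR_m$. By (I) and \eqref{hat}, both $|b_m|+|\sigma_m|$ and $\EE[|\beta_m|+|\theta_m|\,|\,\GG_m]$ are at most $LR_m$. So the last two terms of \eqref{gap} have total norm at most $\kappa\sqrt hR_m$, and $Z^i_{m+1}>\bar X^i_{m+1}$.

Thus $\bar X_{m+1}\preceq Z_{m+1}$, and $\bar X_{m+1}$ is $\GG_{m+1}$-measurable.
\end{proof}

Let $X^M$ be equal to $\xi$ on $[0,s]$, to $\bar X_m$ at $t_m$, and affine between these times. Define $Y^M$ in the same way. The noises after step $m$ are independent of $\FF_m$, so $\EE[\bar Y_m|\GG_M]=Z_m$ and $\EE[\eta|\GG_M]=\EE[\eta|\xi]$. Therefore
\begin{equation}\label{pathorder}
X^M\text{ is }\GG_M\text{-measurable and }X^M\preceq\EE[Y^M|\GG_M].
\end{equation}

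\section{Monotone convex order for the McKean--Vlasov processes}\label{secLimit}

Assume (I) and (C), and let $\xi\mcv\eta$ be $\CC_s$-valued and in $L^p$. For each large $M$, run the scheme with $M$ steps from the pair $(\xi^M,\eta^M)$ of Lemma \ref{approx}.

\subsection{Convergence of the coupled Euler scheme}

\begin{prop}\label{conv}
Along a subsequence, the law of $(X^M,Y^M)$ converges for $\WW_p$ on $\CC_T\times\CC_T$. The two marginals of the limit are the laws of solutions of \eqref{eqX} and \eqref{eqY} from time $s$, with pasts distributed as $\xi$ and $\eta$.
\end{prop}

\begin{proof}
Constants $C$ do not depend on $M$. Let $r=4p$, write $\|U\|_{r,0}=\EE[|U|^r|\FF_0]^{1/r}$, and put
\[
\Lambda_M=1+|\xi^M_s|+|\eta^M_s|+\EE\big[|\eta^M_s|\,\big|\,\xi^M\big].
\]
By the choice of $(\xi^M,\eta^M)$, the family $(\Lambda_M^p)_M$ is uniformly integrable.

\smallskip\noindent{\sc Step 1} (\emph{Moments}). Let $y_m=\|\max_{k\le m}|\bar Y_k|\|_{r,0}$. The inequalities of Burkholder and Minkowski give
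\[
y_m^2\le C\Big(1+|\eta^M_s|^2+h\sum_{k<m}\big(y_k^2+\|\bar Y_k\|_p^2\big)\Big).
\]
By Gronwall's lemma, $y_m\le C\big(1+|\eta_s^M|+(h\sum_{k<m}\|\bar Y_k\|_p^2)^{1/2}\big)$. Take $L^p$-norms, use $\|\bar Y_m\|_p\le\|y_m\|_p$, and apply Gronwall's lemma again. This gives $\|\bar Y_m\|_p\le C$, and then $y_M\le C(1+|\eta^M_s|)$.

The variable $\EE[|\bar Y_m|\,|\,\GG_m]$ is obtained by integrating $|\bar Y_m|$ against the law of the $\zeta'_k$ and the conditional law of $\eta^M$ given $\xi^M$. By Minkowski's integral inequality, its norm $\|\cdot\|_{r,0}$ is at most $\EE[y_m|\xi^M]\le C\Lambda_M$. In view of \eqref{hat}, the two Gronwall arguments now apply to $\bar X$, with $\Lambda_M$ in place of $|\eta^M_s|$. Altogether,
\begin{equation}\label{moments}
\big\|\max_m(|\bar X_m|+|\bar Y_m|)\big\|_{r,0}+\max_m\|R_m\|_{r,0}\le C\Lambda_M .
\end{equation}
Burkholder's inequality also yields $\|X^M_t-X^M_u\|_{r,0}+\|Y^M_t-Y^M_u\|_{r,0}\le C\Lambda_M|t-u|^{1/2}$ for $t,u\in[s,T]$.

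\smallskip\noindent{\sc Step 2} (\emph{Compactness}). We have $\PP(\Lambda_M>a)\le C/a$. Kolmogorov's criterion on $\{\Lambda_M\le a\}$, together with the convergence of the pasts, shows that $(X^M,Y^M)_M$ is tight. For $U=\max_m(|\bar X_m|+|\bar Y_m|)$, the bound \eqref{moments} gives
\[
\EE[U^p\one_{\{U>a\}}]\le C\,\EE\big[\Lambda_M^p\min\{1,(\Lambda_M/a)^{r-p}\}\big],
\]
which tends to $0$ as $a\to\infty$, uniformly in $M$. So a subsequence converges for $\WW_p$ to the law of some pair $(X,Y)$. If $\mu_t$ is the law of $X_t$, then $\max_m\WW_p(\bar\mu_m,\mu_{t_m})\to0$, and likewise for $Y$. Moreover, \eqref{hat} and \eqref{moments} give $\|\max_m|\hat X_m-\bar X_m|\|_{r,0}\le Ch^{1/2}M^{1/r}\Lambda_M$. Hence this maximum tends to $0$ in probability.

\smallskip\noindent{\sc Step 3} (\emph{Identification}). For $f\in\CC_c^\infty(\RR^d)$, let
\[
\mathcal L_{t,x,\mu}f=b(t,x,\mu)\cdot\nabla f+\tfrac12\tr\big(\sigma\sigma^*(t,x,\mu)\nabla^2f\big).
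\]
Taylor's formula gives
\begin{equation}\label{taylor}
\big|\EE[f(\bar X_{m+1})-f(\bar X_m)|\FF_m]-h\,\mathcal L_{t_m,\hat X_m,\bar\mu_m}f(\bar X_m)\big|\le Ch^{3/2}R_m^3 .
\end{equation}
Let $s\le u<t\le T$, and let $H$ be a bounded continuous function of the path on $[0,u]$. The functional
\[
\Phi(\alpha)=H(\alpha)\Big(f(\alpha_t)-f(\alpha_u)-\int_u^t\mathcal L_{v,\alpha_v,\mu_v}f(\alpha_v)\,dv\Big)
\]
is bounded and continuous on $\CC_T$. The coefficients are uniformly continuous on compact sets. So, by Step 2, the difference
\[
h\sum_{u\le t_m<t}\mathcal L_{t_m,\hat X_m,\bar\mu_m}f(\bar X_m)-\int_u^t\mathcal L_{v,X^M_v,\mu_v}f(X^M_v)\,dv
\]
tends to $0$ in probability. On the event $\{\Lambda_M\le a\}\in\FF_0$, it is bounded in $L^2$ by \eqref{moments}. Summing \eqref{taylor}, we get $\EE[\one_{\{\Lambda_M\le a\}}\Phi(X^M)]\to0$. Thus $|\EE\Phi(X)|\le C/a$ for every $a$, that is, $\EE\Phi(X)=0$.

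Hence $X$ solves on $[s,T]$, in its own filtration, the martingale problem associated with \eqref{eqX}. It is therefore a weak solution on an extension of the probability space \cite[Section 5.4]{KS}. The proof for $Y$ is the same, since $\tilde\zeta_{m+1}$ is bounded, and conditionally centred with covariance $I_q$.
\end{proof}

\subsection{Sufficiency of Condition (C)}

\begin{proof}[Proof of $(i)\Rightarrow(iii)\Rightarrow(ii)$ in Theorem \ref{main}]
Let $H\ge0$ be bounded and continuous on $\CC_T$. By \eqref{pathorder}, $0\preceq\EE[H(X^M)(Y^M_t-X^M_t)]$ for every $t\in[0,T]$. This passes to the limit in Proposition \ref{conv}, so $X_t\preceq\EE[Y_t|X]$ almost surely. Both $X$ and the $\CC_T$-valued variable $\EE[Y|X]$ have continuous paths, which gives $(iii)$. Under $(iii)$, every l.s.c., convex, non-decreasing $F$ satisfies $\EE F(X)\le\EE F(\EE[Y|X])\le\EE F(Y)$, which gives $(ii)$.
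\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part $(a)$ is the case $s=0$ of $(ii)$. It implies $\mu_t\mcv\nu_t$ for every $t$. Hence $\EE G(X,(\mu_t)_t)\le\EE G(Y,(\mu_t)_t)\le\EE G(Y,(\nu_t)_t)$.
\end{proof}

\section{Necessity of the conditions}\label{secNec}

For $I\subset\{1,\dots,d\}$, an \emph{$I$-gauge} is a function $g(v,A)$ of a vector $v\in\RR^d$ and a $d\times q$ matrix $A$, of one of the forms
\[
v_i\ \ (i\in I),\qquad -v_i\ \ (i\in I\setminus J),\qquad\tn{NA}\ \ (\text{the columns of $N$ outside $I$ vanish}).
\]
Condition (C) says that
\begin{equation}\label{gauge}
g(b,\sigma)(t,x,\mu)\le\EE g(\beta,\theta)(t,V,\nu)\qquad\text{for every $I$-gauge }g.
\end{equation}
Note that $|A^*u|=\tn{u^*A}$ is a gauge.

\subsection{Localized test functionals}

The next lemma extracts an inequality between the coefficients on the set where a convex function touches an affine one.

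\begin{lem}\label{local}
Let $X\mcv Y$ be solutions from time $s<T$ with finitely valued pasts $\xi,\eta$. Let $\ell\le\phi$ be continuous non-decreasing functions on $\CC_s$, with $\ell$ affine and $\phi$ convex, and put $Q=\{\phi=\ell\}$. Assume that
\begin{equation}\label{contact}
\EE\phi(\xi)=\EE\phi(\eta),\quad\PP(\xi\in Q)=\PP(\eta\in Q),\quad\EE[\one_Q(\xi)\xi^i_s]=\EE[\one_Q(\eta)\eta^i_s]\ \ (i\in I).
\end{equation}
Then, for every $I$-gauge $g$,
\[
\EE\big[\one_Q(\xi)\,g(b,\sigma)(s,\xi_s,\mu_s)\big]\le\EE\big[\one_Q(\eta)\,g(\beta,\theta)(s,\eta_s,\nu_s)\big].
\]
\end{lem}

\begin{proof}
{\sc Step 1} (\emph{Short-time expansion}). Since $X_s$ is bounded, (I) and the usual moment estimates give $\EE\sup_{t\in[s,s+h]}|X_t-X_s|^4=O(h^2)$. Also, $(b,\sigma)(t,X_t,\mu_t)\to(b,\sigma)(s,X_s,\mu_s)$ in $L^2$ as $t\downarrow s$.

Fix $n\ge1$. If $g(v,A)=\pm v_i$, set $\Psi_h(\alpha)=\pm\alpha^i_{s+h}$, $\rho_h=h$ and $g_n=g$.

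If $g(v,A)=\tn{NA}$, let $\Delta\alpha$ be the $d\times n$ matrix with columns $\alpha_{s+kh/n}-\alpha_{s+(k-1)h/n}$, $1\le k\le n$. Set
\[
\Psi_h(\alpha)=\tn{N\Delta\alpha}+2|N|\sum_{k=0}^n\sum_{i\in I}\alpha^i_{s+kh/n},\qquad\rho_h=\sqrt h,\qquad g_n(v,A)=\EE\tn{NA\,\Xi_n},
\]
where $\Xi_n$ is a $q\times n$ matrix with independent $\mathcal N(0,1/n)$ entries. Changing one value $\alpha^i_{s+kh/n}$ by $a$ changes the trace norm by at most $\sqrt2|N||a|$ if $i\in I$, and leaves it unchanged if $i\notin I$. So $\Psi_h$ is non-decreasing. Since $\Xi_n\Xi_n^*\to I_q$ in $L^1$, we have $g_n\to g$ pointwise.

In both cases $\Psi_h$ is convex, non-decreasing, and Lipschitz uniformly in $h$. On a path equal to $x$ after time $s$, it takes a value $\psi(x)$ which is linear in $(x_i)_{i\in I}$ and independent of $h$. Moreover,
\begin{equation}\label{expansion}
\EE\big[\one_Q(\xi)(\Psi_h(X)-\psi(X_s))\big]=\rho_h\,\EE\big[\one_Q(\xi)\,g_n(b,\sigma)(s,X_s,\mu_s)\big]+o(\rho_h).
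\end{equation}
This is clear in the first case. In the second, $h^{-1/2}(\Delta X-\sigma(s,X_s,\mu_s)\Delta B)\to0$ in $L^2$, and the linear part of $\Psi_h$ contributes $O(h)$ to the left-hand side.

\smallskip\noindent{\sc Step 2} (\emph{Localization}). Choose $c$ such that $\psi(\alpha_s)+c\ge1$ for each value $\alpha$ of $\xi$ or $\eta$. Then choose $\eps>0$ such that $\eps(\psi(\alpha_s)+c+1)\le(\phi-\ell)(\alpha)$ for those values that are not in $Q$. The functional
\[
F_h=\max\{\phi,\ \ell+\eps(\Psi_h+c)\}
\]
is continuous, convex and non-decreasing on $\CC_T$. The difference between $F_h(X)$ and $\phi(\xi)+\eps\one_Q(\xi)(\Psi_h(X)+c)$ vanishes when $|\Psi_h(X)-\psi(X_s)|\le1$, and is always at most $\eps|\Psi_h(X)-\psi(X_s)|$ in absolute value. Its expectation is therefore $O(h^2)$.

The same expansions hold for $Y$. In the inequality $\EE F_h(X)\le\EE F_h(Y)$, the terms of order zero cancel by \eqref{contact}. Divide by $\eps\rho_h$, let $h\to0$ using \eqref{expansion}, and then let $n\to\infty$.
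\end{proof}

\begin{proof}[Proof of $(ii)\Rightarrow(i)$ in Theorem \ref{main}]
By continuity and Lemma \ref{approx}, it is enough to prove \eqref{gauge} for $t=s\in(0,T)$ and finitely supported $\mu\mcv\nu$. Let $U\sim\mu$, $U'\sim\nu$, and let $\lambda$ be a Bernoulli variable of parameter $\eps\in(0,1)$, independent of $(U,U',V)$. Let $\xi,\eta$ be the affine paths on $[0,s]$ with
\[
\xi_0=\eta_0=\lambda e_1,\qquad(\xi_s,\eta_s)=(x,V)\ \text{ if }\lambda=1,\qquad(\xi_s,\eta_s)=(U,U')\ \text{ if }\lambda=0,
\]
where $(e_i)$ is the canonical basis. Conditioning on $\lambda$ shows that $\xi\mcv\eta$. Apply Lemma \ref{local} with $\ell(\alpha)=\alpha^1_0$ and $\phi=\max\{\ell,1/2\}$. The events $\{\xi\in Q\}$ and $\{\eta\in Q\}$ both equal $\{\lambda=1\}$, so \eqref{contact} holds. We obtain \eqref{gauge} with $\mu,\nu$ replaced by the laws of $\xi_s,\eta_s$. These converge to $\mu,\nu$ as $\eps\to0$.
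\end{proof}

\subsection{Necessity of Condition (S)}

When the pasts are constant, they can no longer carry the label $\lambda$. The point $x$ must then be singled out by its position.

\begin{prop}\label{necS}
If \eqref{eqX} propagates the order from initial values, it satisfies (S).
\end{prop}

\begin{proof}
Fix $s<T$, a non-empty set $I$ and an $I$-gauge $g$, and put $\Gamma(x,\mu)=g(b,\sigma)(s,x,\mu)$. We show that $\Gamma$ has the three properties listed in (S); the case $s=T$ follows by continuity. By Lemma \ref{approx}, it is enough to establish them for finitely supported measures.

We apply Lemma \ref{local} to constant pasts with finitely supported laws $\mu\mcv\nu$, and to functions $\phi,\ell$ on $\RR^d$. Under \eqref{contact}, it gives
\begin{equation}\label{L}
\int_Q\Gamma(\cdot,\mu)\,d\mu\le\int_Q\Gamma(\cdot,\nu)\,d\nu .
\end{equation}
When $\mu\cv\nu$, we may take $Q=\{\psi=0\}$ for any Lipschitz convex $\psi\ge0$ with $\int\psi\,d\mu=\int\psi\,d\nu$. Indeed, it suffices to choose $\ell(u)=c\sum_iu_i$ with $c$ large, and $\phi=\psi+\ell$. The last two conditions in \eqref{contact} are immediate in each use below.

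\smallskip\noindent{\sc Step 1} (\emph{Splitting an atom}). Let $\mu$ be finitely supported, $z=\lambda y+(1-\lambda)y'$ with $\lambda\in(0,1)$, and $0<m\le\mu\{z\}$. We call $\mu'=\mu+m(\lambda\delta_y+(1-\lambda)\delta_{y'}-\delta_z)$ a \emph{splitting} of $\mu$. We claim that
\begin{align}
\Gamma(x,\mu)&\le\Gamma(x,\mu')&&\text{if }x\notin[y,y'],\label{S1}\\
\Gamma(z,\mu)&\le\lambda\Gamma(y,\mu')+(1-\lambda)\Gamma(y',\mu')&&\text{if }(\mu-m\delta_z)([y,y'])=0.\label{S2}
\end{align}
For \eqref{S2}, take $\psi=\operatorname{dist}(\cdot,[y,y'])$ in \eqref{L}. For \eqref{S1}, choose by separation a vector $w$ such that $w\cdot(u-x)\ge|u-x|$ on $[y,y']$. The function $\psi(u)=\max\{w\cdot(u-x),|u-x|\}$ is affine on $[y,y']$ and vanishes only at $x$. Apply \eqref{L} to $(1-\eps)\mu+\eps\delta_x$ and $(1-\eps)\mu'+\eps\delta_x$, and let $\eps\to0$.

\smallskip
Steps 2 to 4 show that $\Gamma$ is convex in $x$ and non-decreasing in $\mu$ for $\cv$.

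\smallskip\noindent{\sc Step 2} (\emph{The case $d\ge2$}). Let $\mu_0$ be finitely supported, and let $[y,y']$ avoid its atoms. Apply \eqref{S2} to $(1-m)\mu_0+m\delta_z$ and let $m\to0$. This gives the convexity inequality for $\Gamma(\cdot,\mu_0)$ on $[y,y']$. Every segment is a limit of such segments, so $\Gamma(\cdot,\mu_0)$ is convex.

Let $\mu\cv\nu$ be finitely supported. By Strassen's theorem, $\nu$ is obtained by replacing each atom of $\mu$ with a finitely supported measure of the same mass and barycentre. Detaching the points of these measures one at a time, we go from $\mu$ to $\nu$ by finitely many splittings. By \eqref{S1}, $\Gamma(x,\mu)\le\Gamma(x,\nu)$ outside finitely many segments, hence everywhere.

\smallskip\noindent{\sc Step 3} (\emph{The case $d=1$: convexity}). Now segments cannot avoid the atoms. We use the balayage of Chacon and Walsh \cite{CW}. For $u<v$, let $P=P_{u,v}$ be the Markov kernel which sends each point of $(u,v)$ to $\{u,v\}$, preserving the mean, and fixes the other points. We claim that
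\begin{equation}\label{sweep}
\Gamma(x,\mu)\le\int\Gamma(y,\mu P)\,P(x,dy)\qquad(x\in\RR,\ \mu\in\Pp).
\end{equation}
Both sides are continuous in $(x,\mu)$, so we may assume that $\mu$ is finitely supported and $\mu\{x\}>0$. Suppose first that $(u,v)$ contains a single atom $z$. For $x\ne z$, \eqref{sweep} follows from \eqref{S1} and continuity. For $x=z$, it follows from \eqref{S2} on $[u+\eps,v-\eps]$ as $\eps\to0$. If the atoms in $(u,v)$ are $z_1<\dots<z_k$, apply this case successively to $(u,z_2),\dots,(u,z_k),(u,v)$. The composition of these kernels agrees with $P$ on the support of $\mu$. This proves \eqref{sweep}.

For compactly supported $\mu$, set
\[
\pi_\mu(y)=\int|y-z|\,\mu(dz),\qquad D(\mu)=\int\pi_\mu\,d\mu,\qquad m_2(\mu)=\int z^2\mu(dz).
\]
Let $P=P_{z-a,z+a}$ and $A=(z-a,z+a)$. Then $0\le\pi_{\mu P}-\pi_\mu\le a\one_A$. This difference is positive on $A$ if $\mu(A)>0$, and is at least $a\mu\{z\}$ at $z$. Since $D(\mu P)-D(\mu)=\int(\pi_{\mu P}-\pi_\mu)\,d(\mu+\mu P)$, we obtain
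\begin{equation}\label{gini}
\begin{gathered}
D(\mu P)-D(\mu)\ge a\,\mu\{z\}^2,\qquad D(\mu P)>D(\mu)\ \text{ if }\mu(A)>0,\\
m_2(\mu P)-m_2(\mu)\le a^2\mu(A).
\end{gathered}
\end{equation}
We now argue by a maximum principle, in which $D$ prevents a maximizer from being located at an atom.

Fix a finitely supported $\mu_0$, points $y<y'$, an affine function $l$, and $\eps>0$. Choose $R$ such that $[-R,R]$ contains $y$, $y'$ and the support of $\mu_0$. Let $(x^*,\mu^*)$ maximize
\[
H(x,\mu)=\Gamma(x,\mu)-l(x)+\eps x^2+D(\mu)-D(\mu_0)-n\big(m_2(\mu)-m_2(\mu_0)\big)
\]
over the compact set of pairs with $x\in[y,y']$, $\mu_0\cv\mu$ and $\mu([-R,R])=1$. Suppose that $x^*\in(y,y')$, and let $P=P_{x^*-a,x^*+a}$ with $a$ small. By \eqref{sweep} and \eqref{gini},
\[
0\ge\tfrac12\sum_\pm H(x^*\pm a,\mu^*P)-H(x^*,\mu^*)\ge\eps a^2+a\,\mu^*\{x^*\}^2-na^2\mu^*\big((x^*-a,x^*+a)\big).
\]
The right-hand side is positive for small $a$, whether or not $\mu^*\{x^*\}=0$. Hence $x^*\in\{y,y'\}$.

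Comparing with $H(y,\mu_0)$ and using a martingale coupling, we get $\WW_2^2(\mu_0,\mu^*)\le m_2(\mu^*)-m_2(\mu_0)\le C/n$. Let $n\to\infty$, and then $\eps\to0$. We find that $\Gamma(\cdot,\mu_0)-l$ attains its maximum over $[y,y']$ at an endpoint. As $l$, $y$ and $y'$ are arbitrary, $\Gamma(\cdot,\mu_0)$ is convex.

\smallskip\noindent{\sc Step 4} (\emph{The case $d=1$: monotonicity for $\cv$}). Fix $x_0$ and finitely supported $\mu_0\cv\nu$. The set $\{\mu:\mu\cv\nu\}$ is compact. It consists of the laws with the same mean as $\nu$ such that $\pi_\mu\le\pi_\nu$. Since $\Gamma$ has linear growth, the function
\[
H(x,\mu)=\Gamma(x,\mu)+D(\mu)/n-n(x-x_0)^2
\]
has a maximizer $(x^*,\mu^*)$ over $\RR\times\{\mu\cv\nu\}$.

Suppose that $\mu^*\ne\nu$. Then $O=\{\pi_{\mu^*}<\pi_\nu\}$ is open, bounded and non-empty. Moreover $\mu^*(O)>0$. Otherwise $\pi_{\mu^*}$ would be affine on a component of $O$, where it would coincide with a chord of the convex function $\pi_\nu$, and so would not lie below it. For $z\in O$ and small $a$, the kernel $P=P_{z-a,z+a}$ satisfies $\mu^*P\cv\nu$. There are two cases.
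\begin{itemize}
\item The support of $\mu^*$ contains a point $z\in O\setminus\{x^*\}$. For small $a$, the kernel $P$ fixes $x^*$, and \eqref{sweep} and \eqref{gini} give $H(x^*,\mu^*P)>H(x^*,\mu^*)$.
\item Otherwise $x^*\in O$ and $\mu^*\{x^*\}>0$. With $z=x^*$ and $a$ small,
\[
\tfrac12\sum_\pm H(x^*\pm a,\mu^*P)-H(x^*,\mu^*)\ge a\,\mu^*\{x^*\}^2/n-na^2>0 .
\]
\end{itemize}
Both cases contradict maximality. Hence $\mu^*=\nu$, and
\[
\Gamma(x_0,\mu_0)\le\max_x\big(\Gamma(x,\nu)-n(x-x_0)^2\big)+D(\nu)/n .
\]
Letting $n\to\infty$ gives $\Gamma(x_0,\mu_0)\le\Gamma(x_0,\nu)$.

\smallskip\noindent{\sc Step 5} (\emph{Monotonicity for $\mcv$, any $d$}). Let $\mu\mcv\nu$ be finitely supported, with a coupling $U\preceq\EE[V|U]$. The law of $\EE[V|U]$ is dominated by $\nu$ for $\cv$. It is obtained from $\mu$ by finitely many moves of the form
\[
\tau+m\delta_z\ \longrightarrow\ \tau+m\delta_{z'},\qquad z'=z+ae_j,\quad j\in J,\quad a>0,
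\]
where $\tau$ is a non-negative measure. It remains to show that such a move does not decrease $\Gamma(x,\cdot)$.

Let $w_\eps=z'-ae_j/\eps$, and let $w$ be the point $z$ with its $j$-th coordinate replaced by $x_j-1$. For small $\eps$ we have $w_\eps\preceq w$, so
\[
\tau+m\delta_z\ \cv\ \mu_\eps:=\tau+m(1-\eps)\delta_{z'}+m\eps\delta_{w_\eps}\ \mcv\ \mu'_\eps:=\tau+m(1-\eps)\delta_{z'}+m\eps\delta_w .
\]
The convex non-decreasing function
\begin{equation}\label{phix}
\phi_x(u)=\sum_{i=1}^d\big((u_i-x_i+1)^+\big)^2
\end{equation}
touches its tangent $\ell_x$ at $x$ only at the point $x$. Moreover $\phi_x(w_\eps)=\phi_x(w)$, and neither of these two points equals $x$. Mix both $\mu_\eps$ and $\mu'_\eps$ with a small mass at $x$, apply \eqref{L}, and let that mass tend to $0$. This gives $\Gamma(x,\mu_\eps)\le\Gamma(x,\mu'_\eps)$. By Steps 2 and 4, $\Gamma(x,\tau+m\delta_z)\le\Gamma(x,\mu'_\eps)$. Finally, $\mu'_\eps\to\tau+m\delta_{z'}$ for $\WW_p$.

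\smallskip\noindent{\sc Step 6} (\emph{Monotonicity in $x_j$}). Let $j\in J\setminus I$, which forces $d\geq2$, and let $x'=x+ae_j$ with $a>0$. Let $\mu_0$ be finitely supported. By continuity, we may assume that the line $Q=x+\RR e_j$ avoids its atoms. Let $\phi$ be the sum \eqref{phix} without its $j$-th term, and let $\ell$ be its tangent at $x$, so that $\{\phi=\ell\}=Q$. Since $j\notin I$, \eqref{L} applies to $(1-\eps)\mu_0+\eps\delta_x$ and $(1-\eps)\mu_0+\eps\delta_{x'}$. Letting $\eps\to0$ gives $\Gamma(x,\mu_0)\le\Gamma(x',\mu_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{second}}

To go from (S) to (C), we must pass from directional volatilities to trace norms. The next lemma is a trace-norm counterpart of Gu\'eant's theorem on two-component Gaussian mixtures \cite{Gueant}. We include a direct proof.

\begin{lem}\label{two}
Let $A,A_1,A_2$ be matrices with $k$ rows such that $|A^*u|\le|A_1^*u|+|A_2^*u|$ for all $u\in\RR^k$. Then $\tn A\le\tn{A_1}+\tn{A_2}$.
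\end{lem}

\begin{proof}
Let $S_j=(A_jA_j^*+\eps I_k)^{1/2}$, so that $|A_j^*u|\le|S_ju|$. Diagonalizing $S_1^{-1/2}S_2S_1^{-1/2}$, we find a basis $(v_l)$ and numbers $c_l>0$ such that $S_1=\sum_lv_lv_l^*$ and $S_2=\sum_lc_lv_lv_l^*$. The dual basis $(u_l)$ satisfies $\sum_lv_lu_l^*=I_k$, $S_1u_l=v_l$ and $S_2u_l=c_lv_l$. Therefore
\[
\tn A=\Big\|\sum_lv_l(A^*u_l)^*\Big\|_{\mathrm{tr}}\le\sum_l|v_l|\,|A^*u_l|\le\sum_l(1+c_l)|v_l|^2=\tr S_1+\tr S_2 .
\]
Let $\eps\to0$.
\end{proof}

\begin{rem}
The lemma fails for three matrices. Take for $A_1,A_2,A_3$ three unit vectors of $\RR^2$ at angles $2\pi/3$, and $A=\sqrt3\,I_2$. Then $|A^*u|\le\sum_j|A_j^*u|$ for all $u$, but $\tn A=2\sqrt3>3$. This is why (C) is stated with trace norms, whereas (S), where convexity is tested on two points, is not.
\end{rem}

\begin{proof}[Proof of Theorem \ref{second}]
Propagation of the order implies propagation from initial values. By Theorem \ref{main}, it suffices to show in each case that the latter implies the stated condition, and that the stated condition implies (C).

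$(a)$ The first implication is Proposition \ref{necS}. Assume (S), and let $t,x,V,I,\mu,\nu,N$ be as in (C). The points $x$ and $\EE V$ differ only in coordinates $j\in J\setminus I$. For $i\in I$, monotonicity and convexity give
\[
b_i(t,x,\mu)\le b_i(t,\EE V,\nu)\le\EE b_i(t,V,\nu),
\]
and the same holds for $-b_i$ if $i\notin J$. Every vector $N^*u$ is supported in $I$, so $|\sigma(t,x,\mu)^*N^*u|\le|\sigma(t,\EE V,\nu)^*N^*u|$. Lemma \ref{two} with $A_2=0$ yields $\tn{N\sigma(t,x,\mu)}\le\tn{N\sigma(t,\EE V,\nu)}$. Applied to $A=N\sigma(t,\lambda y+(1-\lambda)y',\nu)$, $A_1=\lambda N\sigma(t,y,\nu)$ and $A_2=(1-\lambda)N\sigma(t,y',\nu)$, the lemma also shows that $y\mapsto\tn{N\sigma(t,y,\nu)}$ is convex. Jensen's inequality completes the proof of (C) for $(\beta,\theta)=(b,\sigma)$.

$(b)$ Assume propagation from initial values. Apply Lemma \ref{local} with $I=\{1,\dots,d\}$, with $\phi_x,\ell_x$ from \eqref{phix}, and with two constant pasts having the same finitely supported law $\mu$, where $\mu\{x\}>0$. We get $g(b,\sigma)\le g(\beta,\theta)$ at $(s,x,\mu)$ for every gauge $g$. By continuity this holds everywhere, so $b\preceq\beta$ and $|\sigma^*u|\le|\theta^*u|$ for all $u$.

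Conversely, these inequalities give $g(b,\sigma)\le g(\beta,\theta)$ for every gauge, by Lemma \ref{two} with $A_2=0$. By $(a)$, the equation which satisfies (S) satisfies \eqref{gauge} when paired with itself. Combining the two facts gives \eqref{gauge} for the pair.

$(c)$ Apply Lemma \ref{local} to the constant pasts $x$ and $V$, with $\phi=\ell=0$. This gives \eqref{gauge}.
\end{proof}

\section*{Appendix A. Proof of Lemma \ref{approx}}

We use Strassen's theorem in the following form \cite{Strassen}, \cite[Section 3.4]{MS}. Let $U,V$ be integrable vectors of $\RR^n$ with $\EE\varphi(U)\le\EE\varphi(V)$ for all convex, coordinatewise non-decreasing $\varphi$. Then their laws admit a coupling such that $U\le\EE[V|U]$ coordinatewise. Appending to $U$ and $V$ the opposites of their coordinates outside $J$ gives the same statement for $\mcv$ and $\preceq$.

The piecewise affine interpolations of $\xi$ and $\eta$ on a uniform grid converge to them in $L^p$ as the mesh tends to $0$. They remain ordered, because interpolation is linear and non-decreasing. We may therefore assume that $\xi,\eta$ are finite-dimensional, and coupled so that $\xi\preceq\EE[\eta|\xi]$.

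Choose increasing sequences of finite $\sigma$-fields $\mathcal A_M\subset\mathcal B_M$ which generate $\sigma(\xi)$ and $\sigma(\xi,\eta)$ respectively. Put $\xi^M=\EE[\xi|\mathcal A_M]$ and $\eta^M=\EE[\eta|\mathcal B_M]$. These converge in $L^p$ to $\xi$ and $\eta$, and $\xi^M\preceq\EE[\eta|\mathcal A_M]=\EE[\eta^M|\mathcal A_M]$. Conditioning on $\xi^M$ gives $\xi^M\preceq\EE[\eta^M|\xi^M]$. A diagonal argument over the grids finishes the proof.\qed

\section*{Appendix B. Proof of Proposition \ref{counter}}

Take $d=T=1$, $J=\{1\}$ and $\sigma=\theta=0$. Let $a=1/80$, $\chi(r)=(1-r/a)^+$ and $\nu_*=\frac12(\delta_{-1}+\delta_1)$. Define
\[
b(x,\mu)=\tfrac a4\,\chi\big(|x|+\WW_1(\mu,\delta_0)\big),\qquad\beta(y,\nu)=a-a\,\chi\big(|y|+\WW_1(\nu,\nu_*)\big).
\]
Condition (C) fails, since $\delta_0\mcv\nu_*$ and $b(0,\delta_0)>0=\beta(0,\nu_*)$.

Let $X,Y$ start at time $s$ from $U\sim\mu$ and $V\sim\nu$, coupled so that $U\le\EE[V|U]$. The path $X$ is a function of $U$, and $Y$ is a function of $V$. Both paths are non-decreasing and move by at most $a$. It suffices to find a coupling with $X_t\le\EE[Y_t|U]$ for all $t\geq s$.

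If $\WW_1(\mu,\delta_0)\ge2a$, then $X$ is constant. If $\WW_1(\nu,\nu_*)\ge2a$, then $Y$ has speed $a$. In both cases the given coupling works.

Otherwise, Markov's inequality shows that $A=\{|U|<8a\}$ has probability at least $3/4$, and that $\PP(\pm V>1/2)\ge1/2-4a$. Let $\tau$ be the law of $V$ given $A$. Each of the sets $\{\pm y>1/2\}$ has $\tau$-mass at least $1/4-4a=1/5$. Let $\tau_\pm$ be the law $\tau$ conditioned on these sets, and let $m_\pm$ be its mean, so that $m_+-m_-\ge1$. Put $\bar x=\EE[U|A]$; the mean of $\tau$ is at least $\bar x$. For $|x|<8a$, replace the conditional law of $V$ given $U=x$ by
\[
\tau_x=\tau+\frac{x-\bar x}{m_+-m_-}\,(\tau_+-\tau_-).
\]
This is a probability measure, because $|x-\bar x|\le16a=1/5$. Its average over $A$ is $\tau$, so the law of $V$ is unchanged. Its mean is at least $x$, and it gives mass at least $2/5$ to $\{|y|>1/2\}$. A path $Y$ starting from this set has speed $a$. Hence, on $A$,
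\[
\EE[Y_t|U]\ge U+\tfrac25a(t-s)\ge X_t .
\]
Outside $A$, the path $X$ is constant and $\EE[Y_t|U]\ge\EE[V|U]\ge U=X_t$.\qed

\end{document}
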